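\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
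\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\quot}{/\!\!/}
\newcommand{\prim}{^{\mathrm{prim}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{A Delzant theorem for hyperspherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove an analogue of Delzant's conjecture for multiplicity free
  Hamiltonian actions of complex reductive groups on affine
  varieties. Under two technical conditions, such a variety is
  determined by its generic invariants, a root system, and a
  hyperplane arrangement. The result applies to the hyperspherical
  varieties of Ben-Zvi, Sakellaridis and Venkatesh which satisfy these
  conditions.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Del}, Delzant showed that a compact symplectic toric manifold
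can be recovered from its momentum polytope. He later conjectured that
the polytope and the principal isotropy group determine every compact
multiplicity free Hamiltonian manifold. The local part of this
conjecture was proved by Losev \cite{LoKnop} and the passage from local
to global by Knop \cite{Kn11}, who then extended the theorem to
quasi-Hamiltonian manifolds \cite{Kn16}.

The same question can be asked for a complex reductive group $G$
acting on an affine symplectic variety $M$ with coisotropic general
orbits: is $M$ determined by combinatorial invariants? Losev
\cite{LoTori} solved the holomorphic version of this problem for
tori. For non-abelian groups there are general invariants
\cite{LoFib}, and there are lists in special cases, such as symplectic
representations \cite{Kn06}. As far as I know, there has been no
uniqueness theorem. The problem has gained importance through the work
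of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}, whose
\emph{hyperspherical varieties} are varieties of this kind. They are
the objects on which relative Langlands duality is expected to act.

In this paper we prove the uniqueness theorem under two conditions.
The first is that the general value of the moment map is semisimple.
We make it part of the definition of a multiplicity free variety. The
second is that $M$ is untwisted in the sense of Losev. We show that
this holds for a hyperspherical variety satisfying the first condition
if the isotropy group of its minimal orbit is connected, and that it
always holds after a finite \'etale cover.

Our invariants come in two groups. The first group is well known and
describes $M$ generically. It consists of the generic isotropy group
$L_0$, the Cartan space $\fa$, and the little Weyl group $W$. There is
a morphism $\psi:M\to\fa/W$ whose general fibers are orbits. The second
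group takes the place of the momentum polytope and records what
happens over the divisors of $\fa/W$. A reflection of $W$ contributes
only the length of its root, which results in a root system $\Phi$.
Over any other divisor the fiber has one or two components. Two
components occur only over hyperplanes, and their relative position is
measured by a cocharacter normal to the hyperplane. We call this datum
$\Theta$. Our main result, Theorem \ref{thm:main}, states that
$(L_0,\fa,W,\Phi,\Theta)$ determines $M$ together with its moment
map. If $M$ is graded, as hyperspherical varieties are, then the
symplectic form is determined as well.

The plan of the proof is taken from \cite{Kn16}. One shows that two
varieties with the same data are locally isomorphic over the base, that
the local automorphisms form a commutative sheaf which is governed by a
root system, and that the relevant cohomology of this sheaf vanishes.
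The choice between a root and its double, which enters into $\Phi$, is
also taken from there. The main difference is that there is no local
uniqueness theorem to quote. Losev's theorem \cite{LoKnop} does not
apply, since $M$ need not be a cotangent bundle and since the weight
monoid of $X$ is not an invariant of $T^*X$. But an affine variety is
determined by what happens in codimension one, so we need local models
only over divisors. There we show directly that all components of all
possible degenerations are translates of each other (Proposition
\ref{prop:local}). No classification is used.

Several other ideas have a history. The group scheme of automorphisms
goes back to Knop \cite{Kn96} in the case of cotangent bundles, and it
was used for Higgs bundles by Donagi and Gaitsgory \cite{DG}. Reducible
fibers over divisors were studied for symmetric pairs by Hameister and
Morrissey \cite{HM}. The reconstruction of a symplectic variety from
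codimension one, and its modification by sections of the group scheme,
are familiar from Coulomb branches \cite{BFN,Te}.

We do not decide which data occur. Nor do we treat varieties whose
general moment value is not semisimple, such as $\CC^{2n}$ for
$Sp(2n)$. The theorem is stated in section \ref{sec:class}. Examples
and two applications are collected in section \ref{sec:examples}.

\section{The generic structure of multiplicity free varieties}

Throughout, $G$ is a connected complex reductive group, and $\fg^*$ is
identified with $\fg$ by an invariant form. A \emph{Hamiltonian
  $G$-variety} is a smooth irreducible $G$-variety $M$ with an
invariant algebraic symplectic form $\omega$ and an equivariant moment
map $\mu:M\to\fg$. It is \emph{graded} if it carries an action of
$\CC^*$ which commutes with $G$ and multiplies both $\omega$ and $\mu$
by $t^2$. The Hamiltonian vector field of a function $f$ is denoted by
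$H_f$.

\begin{definition}
  $M$ is \emph{multiplicity free} if for general $m\in M$ the orbit
  $Gm$ is coisotropic and $\mu(m)$ is semisimple.
\end{definition}

The following form of the cross-section theorem is well known, see
\cite{Kn94,LoFib}.

\begin{lemma}\label{lem:generic}
  Let $M$ be multiplicity free. Then there are a Levi subgroup $L$, a
  group $N$ between $L$ and $N_G(L)$, and a smooth irreducible locally
  closed $N$-stable subvariety $\Sigma\subseteq M$ with the following
  properties.
  \begin{enumerate}
  \item The map $G\times^N\Sigma\to M$ is an open embedding. Its image
    is a union of fibers of $M\to\fg\quot G$.
  \item $\Sigma$ is symplectic, and $L$ acts on it through a free
    action of a torus $A=L/L_0$ with Lagrangian orbits.
  \item $\mu(\Sigma)$ is open in an affine subspace $\fa$ of the center
    of $\fl$, and all of its points have centralizer $L$. The space of
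    translations of $\fa$ is dual to $\Lie A$, and $\Sigma/A\to\fa$ is
    \'etale.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $L$ such that the centralizer of a general moment value is
  conjugate to $L$, and let $\fz^0$ be the set of elements of $\fg$
  with centralizer $L$. Since $G\fz^0=G\times^{N_G(L)}\fz^0$, a dense
  open subset of $M$ has the form $G\times^N\Sigma$ with
  $\Sigma\subseteq\mu^{-1}(\fz^0)$ smooth and irreducible. For
  $m\in\Sigma$ the space $\fl^\perp m$ is symplectic and orthogonal to
  $T_m\Sigma$. So $\Sigma$ is a Hamiltonian $L$-variety. Its moment map
  has central values, so $L$ acts through a torus $A$, which we take to
  act faithfully. The general $A$-orbits are isotropic and, by
  assumption, coisotropic. This gives \emph{b)} and \emph{c)} after
  shrinking $\Sigma$.

  Put $r=\dim A$. Then $\dim M=\dim G/L+2r$, and the image of $M$ in
  $\fg\quot G$ has dimension $r$. A general fiber $F$ over this image
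  has pure dimension $\dim G/L+r$ and meets $G\Sigma$ in a dense
  subset. Hence $\mu$ maps $F$ to a single semisimple orbit. By generic
  smoothness, the rank of $d\mu$ is at least $\dim G/L+r$ at every
  point of $F$. This rank is the dimension of the orbit through the
  point. So all orbits in $F$ are open in $F$, and
  $F\subseteq G\Sigma$. Shrinking $\Sigma$ again gives \emph{a)}.
\end{proof}

In particular, the general orbits are closed and isomorphic to $G/L_0$.
The group $W:=N/L$ acts faithfully on $\fa$, and it acts on $A$. The
triple $(L_0,\fa,W)$ is unique up to conjugation by $G$. Let $\Lambda$
be the character group of $A$ and $\Lambda^\vee$ its dual. Put
$E:=\CC(\Sigma)^A$. This is a finite extension of $\CC(\fa)$ with
$E^W=\CC(M)^G$.

The variety $\widehat M:=G\times^L\Sigma$ is a Galois cover of an open
subset of $M$ with group $W$. It has a map to $\fa$, and $A$ acts on it
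by $a[g,m]=[g,am]$. Elements of $\Lie A$ are constant $1$-forms on
$\fa$, and the map to $\fa$ is a moment map for $A$. This has two
consequences. First,
\begin{equation}\label{eq:collective}
  H_f\text{ is the vector field of }df\in\Lie A\otimes\CC(\fa)
  \qquad\text{for }f\in\CC(\fa).
\end{equation}
Second, a rational map $j:\fa\dashrightarrow A$ defines a birational
automorphism of $\widehat M$. If $j=y^\theta u$ with $y\in\CC(\fa)^*$,
$\theta\in\Lambda^\vee$ and $u\in A(\CC)$, then
\begin{equation}\label{eq:gauge}
  j^*\omega-\omega=\pm\, d\theta\wedge\frac{dy}y .
\end{equation}
Here $\theta$ is regarded as an affine linear function on $\fa$,
defined up to a constant.

\section{Untwisted varieties}

Suppose that $E=\CC(\fa)$, and put $\fc:=\fa/W$. The elements of
$\CC[\fa]^W$ are rational functions on $M$ which are integral over
$\CC[\fg]^G$. Hence they define a morphism $\psi:M\to\fc$, whose general
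fiber is a single orbit. The following notion is due to Losev
\cite{LoFib}.

\begin{definition}
  A multiplicity free variety $M$ is \emph{untwisted} if
  \begin{enumerate}
  \item $E=\CC(\fa)$ and $W$ is generated by reflections, and
  \item $\psi$ is smooth outside a subset of codimension two of $M$,
    and $\fc\setminus\psi(M)$ has codimension at least two.
  \end{enumerate}
\end{definition}

Criteria for untwistedness can be found in \cite{LoFib}. We prove the
one that we need.

\begin{theorem}\label{thm:untwisted}
  Let $M$ be affine and multiplicity free, and assume that $\CC[M]^G$
  is finite over $\CC[\fg]^G$. Then $M$ has a connected equivariant
  finite \'etale cover which is untwisted. If $M$ is an equivariant
  vector bundle over $G/H$ with $H$ connected, then $M$ is itself
  untwisted.
\end{theorem}

Let $\pi:M\to M\quot G$ be the quotient map. The function field of
$M\quot G$ is $E^W$, because the general orbits are closed.

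\begin{lemma}\label{lem:selfdual}
  Let $D\subset M$ be a prime divisor which does not dominate
  $M\quot G$. Then $\fq=\pi(D)$ is a divisor, and all components of
  $\pi^{-1}(\fq)$ which dominate $\fq$ have the same multiplicity
  $e(\fq)$.
\end{lemma}

\begin{proof}
  The divisor $D$ is $G$-stable. Let $Gm$ be the closed orbit over a
  general point of $\pi(D)$. Put $H=G_m$, and let $V=V^H\oplus V_1$ be
  the slice representation. Both $T_mM$ and $\fg/\fh$ are self-dual
  $H$-modules, hence so is $V_1$. By Luna's slice theorem \cite{Lu},
  $\pi$ is modeled \'etale locally on $G\times^HV\to V\quot H$. Near a
  general point, $\pi(D)$ lies in a single Luna stratum. Therefore $D$
  corresponds to a divisor in $V^H\times\mathcal N$, where $\mathcal N$
  is the null cone of $V_1$.

  If $V_1=0$ then the assertion is clear. Otherwise $\mathcal N\ne V_1$,
  since the general orbits are closed. So $\mathcal N$ contains a
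  hypersurface $\{f=0\}$, where $f$ is an irreducible homogeneous
  semi-invariant for $H^0$. Let $\chi$ be its character. Twisting $V_1$
  by a Chevalley involution of $H^0$ gives $V_1^*\cong V_1$. Hence there
  is an irreducible semi-invariant $f'$ of character $\chi^{-1}$ whose
  zero set also lies in $\mathcal N$. Put $x=f$ if $\chi=1$, and
  $x=ff'$ otherwise.

  Then $x$ is a square-free invariant of $H^0$ which vanishes on
  $V_1\quot H^0$ only at the vertex. So this normal cone is a line, and
  $\CC[V_1]^{H^0}=\CC[x]$. Thus $\CC[V_1]^H=\CC[x^e]$ for some $e$. We
  see that $\pi(D)$ is a divisor and that all components of its
  preimage which contain $Gm$ have multiplicity $e$. Every component
  which dominates $\fq$ contains $Gm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untwisted}]
  Let $\hat\fa$ be the normalization of $M\quot G$ in $E$. It is finite
  over $\fa$, and $M\quot G=\hat\fa/W$. Consider a prime divisor of
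  $\hat\fa$, with images $\fp\subset\fa$ and $\fq\subset M\quot G$. Let
  $n$ be its ramification index over $\fa$, let $d$ be the order of its
  inertia group in $W$, and put $e=e(\fq)$. The inertia group fixes
  $\fp$ pointwise and preserves $\Lambda$, so $d\le2$. Let $y$ be an
  equation of $\fp$. If $d=2$ then $y$ changes sign under the inertia
  group, which forces $n$ to be odd.

  Take a prime divisor $D\subset M$ over $\fq$. Extend its valuation to
  $\CC(\widehat M)$, without rescaling, in such a way that its center on
  $\hat\fa$ is the given divisor. Then $y$ has order $ne/d$. For any
  non-zero $f,g\in\CC(\widehat M)$, the form $df/f\wedge dg/g$ has at
  most a logarithmic pole. Since the Poisson bivector is regular on
  $M$, the function $\{f,g\}/fg$ has order at least $-1$. Now take
  $g=y$, and let $f$ be an $A$-eigenfunction whose weight $\chi$ is such
  that $\langle\chi,dy\rangle$ does not vanish identically on $\fp$. By
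  \eqref{eq:collective},
  \[
    \frac{\{f,y\}}{fy}=\pm\frac{\langle\chi,dy\rangle}y
  \]
  has order $-ne/d$. So $ne\le d$, which gives $n=1$ and $e\in\{1,d\}$.
  By purity of the branch locus, $\hat\fa\to\fa$ is \'etale and
  therefore an isomorphism. In particular, $E=\CC(\fa)$.

  Let $W_0\subseteq W$ be generated by the reflections whose hyperplanes
  have $e=1$. This set of reflections is stable under conjugation, so
  $W_0$ is normal and contains no other reflections. Let $M_0$ be the
  normalization of $M$ in $\CC(\widehat M)^{W_0}$. The map
  $\fa/W_0\to\fa/W$ is ramified in codimension one exactly over the
  divisors with $e=2$, and there with index $2$. Hence $M_0\to M$ is
  unramified in codimension one, and so it is \'etale. For the same
  reason, the surjection $M_0\to\fa/W_0$ has reduced fibers in
  codimension one. By Lemma \ref{lem:selfdual} it contracts no divisor.
  So $M_0$ is untwisted.

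  Finally, a connected equivariant \'etale cover of a vector bundle
  over $G/H$ comes from a transitive action of $H/H^0$ on a finite set.
  So it is trivial if $H$ is connected.
\end{proof}

\begin{remark}
  The cover cannot be avoided. Let $G=\CC^*\times SL(2)$ act on
  $(T^*\CC^*\times\CC^2\times\CC^2)/\{\pm1\}$, where $-1$ acts by
  translation on $\CC^*$ and by a sign on the last factor. Then $\psi$
  is not reduced along $(v_1\wedge v_2)^2=0$.
\end{remark}

\section{The local structure over a divisor}\label{sec:local}

From now on $M$ is untwisted, and $E=\CC(\fa)$. Fix a prime divisor
$\fp\subset\fa$, and let $I\subseteq W$ be the group fixing it
pointwise. Either $I=1$, or $I=\{1,s\}$ for a reflection $s$. In the
second case we call $\fp$ a \emph{wall}. Let $y\in\CC[\fa]$ be an
equation of $\fp$, and let $k$ be an algebraic closure of $\CC(\fp)$.
The completed strict henselizations of $\fa$ at $\fp$ and of $\fc$ at
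the image of $\fp$ are
\[
  R'=k[[y]]\qquad\text{and}\qquad R=(R')^I=k[[x]],\quad x=y^{|I|}.
\]
Their fields of fractions are denoted by $K'$ and $K$. Subscripts
indicate base change along $\psi$. Thus the generic fiber $M_K$ is a
form of $G/L_0$, and in particular it is affine.

Let $\cD(M)$ be the set of components of the special fiber $M_k$. It is
non-empty, and $M_R$ is smooth over $R$ at the generic point of each
$D\in\cD(M)$. We identify $D$ with its valuation $v_D$ on $K[M_K]$,
normalized by $v_D(x)=1$.

Let $M'$ be a second untwisted variety with the same $L_0$, $\fa$ and
$W$. For a field $F\supseteq\CC(\fc)$, let $\cT(F)$ be the set of
$G$-isomorphisms $M_F\to M'_F$ which commute with the moment maps. If
$F\supseteq E$ then $M_F=G\times^L\Sigma_F$, where $\Sigma_F$ is the
fiber of $\mu$ over the tautological point of $\fa(F)$. So $\cT(F)$ is
the set of $A$-isomorphisms $\Sigma_F\to\Sigma'_F$. By Hilbert's Theorem
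90 it is a torsor under $A(F)$. Galois descent gives
\[
  \cT(\CC(\fc))=\cT(E)^W\qquad\text{and}\qquad\cT(K)=\cT(K')^I .
\]
In particular, the group $J:=A(K')^I$ acts on $M_K$, and $\cT(K)$ is a
$J$-torsor if it is not empty.

Put $\fj:=(\Lie A\otimes R')^I$. If $\fp$ is a wall then $\fj$ is spanned
over $R$ by $y\,dy$ and by the differentials of the $s$-invariant affine
linear functions. So in all cases, $\fj$ is spanned by the differentials
of coordinates $x_1,\ldots,x_r$ on $\fc$. By \eqref{eq:collective}, it
acts on $M_R$ by regular vector fields along the fibers, namely by the
$R$-linear combinations of the $H_{x_i}$.

The next proposition is our substitute for the local Delzant theorem.

\begin{proposition}\label{prop:local}
  For any $D\in\cD(M)$ and $D'\in\cD(M')$ there is $\tau\in\cT(K)$ with
  $\tau D=D'$.
\end{proposition}

For the proof we compare both varieties with the Grothendieck--Springer
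family. Choose a parabolic subgroup $P=LU$ and put
\[
  Y:=G\times^P(\fa+\fu),\qquad \nu:Y\to\fg,\quad[g,\eta]\mapsto g\eta .
\]
There is a smooth projection $Y\to\fa$, and $Y\to\fg\times\fa$ is
proper. The fibers of $Y\to\fa$ are twisted cotangent bundles of $G/P$.
So $Y$ has a relative symplectic form $\omega_Y$, with moment map $\nu$.
Each fiber has dimension $\dim G/L$ and contains an open $G$-orbit. The
latter follows from Richardson's theorem \cite{Ri}, applied to the
centralizer of the base point. Define
\[
  \rho:\widehat M\to Y,\qquad[g,m]\mapsto[g,\mu(m)] .
\]
Then $\nu\circ\rho=\mu$. We regard $\rho$ as a rational map
$M_{R'}\dashrightarrow Y_{R'}$.

\begin{lemma}\label{lem:dominant}
  The map $\rho$ is defined at a general point of any $D\in\cD(M)$ and
  sends it into the open orbit of $Y_k$. At such a point, the tangent
  space of $D$ is spanned by the vector fields of $\fg$ and $\fj$.
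\end{lemma}

\begin{proof}
  The local ring of $M_{R'}$ at $D$ is a discrete valuation ring. Since
  $Y\to\fg\times\fa$ is proper, $\rho$ is defined there. On a general
  fiber over $\fa$, both $\omega$ and $\rho^*\omega_Y$ are the pull-back
  of the Kirillov--Kostant form. By continuity,
  $\omega|_D=\rho^*\omega_Y|_D$.

  The functions $x_i$ Poisson commute, and their differentials are
  independent at a general point of $D$. So the radical of $\omega|_D$
  is spanned by the $H_{x_i}$, and the rank of $\omega|_D$ is
  $\dim M-2r=\dim Y_k$. It follows that $\rho:D\dashrightarrow Y_k$ is a
  submersion at a general point, and that the kernel of its
  differential is spanned by $\fj$. Both assertions follow, since $\rho$
  is equivariant.
\end{proof}

We call a section $p\in M_R(R)$ \emph{good for $D$} if its closed point
is a smooth point of $M_k$ which lies on $D$ and has the properties
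stated in the lemma. Good sections exist by Hensel's lemma, and the
group $G(R)$ permutes them.

\begin{lemma}\label{lem:conjugate}
  Let $p$ and $p'$ be good sections of $M_R$ and $M'_R$. Then $\mu(p)$
  and $\mu'(p')$ are conjugate under $G(R)$.
\end{lemma}

\begin{proof}
  The closed points of $\rho(p),\rho'(p')\in Y(R')$ lie in the open orbit
  of $Y_k$. So the orbit map of $\rho(p)$ is smooth along the special
  fiber, and Hensel's lemma provides $g\in G(R')$ with
  $g\rho(p)=\rho'(p')$. Applying $\nu$ gives $g\mu(p)=\mu'(p')$. If $I=1$
  we are done.

  Otherwise put $z=g^{-1}s(g)$. This element centralizes $\mu(p)$, it is
  congruent to $1$ modulo $y$, and $s(z)=z^{-1}$. Its square root
  $h=\exp(\frac12\log z)$ has the same three properties. Thus
  $s(gh)=gzh^{-1}=gh$. So $gh$ lies in $G(R)$ and maps $\mu(p)$ to
  $\mu'(p')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
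  Choose good sections $p$ for $D$ and $p'$ for $D'$. By Lemma
  \ref{lem:conjugate} we may assume that $\mu(p)=\mu'(p')$. Over an
  algebraic closure of $K$, one element of $G$ moves $p$ into $\Sigma$
  and $p'$ into $\Sigma'$. So $p$ and $p'$ have the same stabilizer in
  $G_K$. Since $M_K$ and $M'_K$ are homogeneous, there is a unique
  $\tau\in\cT(K)$ with $\tau(p)=p'$.

  We claim that for all $f\in K[M_K]$
  \begin{equation}\label{eq:valuation}
    v_D(f)=\min\bigl\{\ord_x\bigl((\delta_1\cdots\delta_nf)(p)\bigr)
    \bigm| n\ge0,\ \delta_i\in\fg\cup\fj\bigr\}.
  \end{equation}
  Indeed, after multiplying $f$ by a power of $x$ we may assume that
  $v_D(f)=0$. Then $f$ is regular at the closed point of $p$, and so are
  all of its derivatives. Its restriction to $D$ is not zero. The
  $\delta_i$ span the tangent space of $D$ at this point, so some
  iterated derivative of $f$ does not vanish there. This proves the
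  claim.

  The same formula holds for $D'$ and $p'$. As $\tau$ commutes with the
  actions of $\fg$ and $\fj$, it carries $v_D$ to $v_{D'}$.
\end{proof}

\section{The local automorphism groups and the root system}

We keep the notation of section \ref{sec:local}. Taking $M'=M$ in
Proposition \ref{prop:local} shows that $\cD(M)$ lies in a single
$J$-orbit of valuations. We now determine how it lies there.

Every $j\in J$ can be written as $y^\theta u$ with $u\in A(R')$ and an
$I$-invariant $\theta\in\Lambda^\vee$. We put $\ord j:=\theta$. The
reduction of $u$ modulo $y$ is denoted by $\bar u\in A(k)$. Let
\[
  J^0:=\{u\in A(R')^I\mid\bar u\in(A^I)^0\}.
\]

\begin{lemma}\label{lem:J0}
  The group $J^0$ fixes every $D\in\cD(M)$. If $I=1$ then $J^0=A(R)$ is
  the whole stabilizer of $D$. Moreover, in this case we have
  \begin{equation}\label{eq:concave}
    v_{jD}(f)=\min_\chi\bigl(v_D(f_\chi)-\langle\chi,\ord j\rangle\bigr)
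  \end{equation}
  for all $j\in J$, where $f=\sum f_\chi$ is the decomposition of
  $f\in K[M_K]$ into $A$-eigenfunctions and $v_{jD}(f)=v_D(f\circ j^{-1})$.
\end{lemma}

\begin{proof}
  Let $V\subset K[M_K]$ be a finite dimensional subspace which is stable
  under the $K$-torus underlying $J$, and let
  $V_0=\{f\in V\mid v_D(f)\ge0\}$. This is an $R$-lattice in $V$, and it
  is stable under $\fj$. The projections onto the weight spaces of the
  torus $(A^I)^0$ are polynomials with rational coefficients in elements
  of $\fj$. So $V_0$ is the sum of its weight components, and it is
  stable under $(A^I)^0(k)$.

  Any $u\in J^0$ equals $\bar u\exp\lambda$ with
  $\lambda\in(\Lie A\otimes yR')^I\subseteq\fj$. The eigenvalues of
  $\lambda$ on $V$ lie in $yR'$. Hence the exponential series converges
  in $\operatorname{End}V$, and its sum preserves the closed subset
  $V_0$. This proves the first assertion.

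  For $I=1$ we have just seen that $v_D(f)=\min v_D(f_\chi)$, and
  \eqref{eq:concave} follows. Since $A$ acts faithfully, this formula
  shows that $jD\ne D$ if $\ord j\ne0$.
\end{proof}

The symplectic form restricts the possible translations.

\begin{lemma}\label{lem:residue}
  Let $D$ and $jD$ both belong to $\cD(M)$, and put $\theta=\ord j$. Then
  the function $\theta$ is constant on $\fp$. If $\fp$ is a wall then
  $\theta=0$.
\end{lemma}

\begin{proof}
  Write $j=y^\theta u$. By Lemma \ref{lem:J0} we may change $j$ by an
  element of $J^0$, and we claim that we can thereby make $u$ constant.
  This is clear if $I=1$. If $\fp$ is a wall then $\bar u$ satisfies
  $(-1)^\theta s(\bar u)=\bar u$. The solutions of this equation form a
  coset of $A^s$ which is defined over $\CC$. So we can replace $u$ by a
  $\CC$-point of the component containing $\bar u$.

  Now $j$ is a birational automorphism of $M\times_\fc\fa/I$ which maps
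  the prime divisor underlying $D$ to the one underlying $jD$. At the
  generic points of both divisors, this variety is \'etale over $M$ and
  smooth over $\fa/I$. So $j^*\omega-\omega$ is regular there. By
  \eqref{eq:gauge}, the form $d\theta\wedge dx/x$ has no pole along
  $x=0$. Hence $\theta$ is constant on $\fp$. If $\fp$ is a wall then
  $\theta$ is also $s$-invariant, and therefore zero.
\end{proof}

Suppose first that $\fp$ is not a wall. Choose $D\in\cD(M)$ and put
\[
  \Theta_\fp:=\{\ord j\mid jD\in\cD(M)\}\subset\Lambda^\vee .
\]
This finite set is in bijection with $\cD(M)$, and it is well defined up
to translation. It is a single point for almost all $\fp$. If it is not
a point then, by Lemma \ref{lem:residue}, $\fp$ is a hyperplane and
$\Theta_\fp$ lies on a line normal to it. The stabilizer of $\cD(M)$ in
$J$ is
\[
  \fL_\fp:=A(R).
\]

\begin{lemma}\label{lem:two}
  If $M$ is affine then $\Theta_\fp$ has at most two elements.
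\end{lemma}

\begin{proof}
  Otherwise there are components $D_0,D_1,D_2$ whose points in
  $\Theta_\fp$ lie on a line in this order. The right hand side of
  \eqref{eq:concave} is a concave function of $\ord j$. So
  $v_{D_0}(f)=v_{D_2}(f)=0$ implies $v_{D_1}(f)\ge0$. But $M_R$ is normal
  and affine. By the approximation theorem for Krull domains, some
  $f\in K[M_K]$ has the values $0,-1,0$ at the three components.
\end{proof}

Now let $\fp$ be the wall of $s$. Let $\alpha\prim\in\Lambda$ be a
primitive character with $s\alpha\prim=-\alpha\prim$, and let
$\alpha^\vee\in\Lambda^\vee$ be its coroot. Then
\begin{equation}\label{eq:reflection}
  s(a)=a\cdot\alpha^\vee(\alpha\prim(a))^{-1}\qquad\text{for }a\in A.
\end{equation}
We have $(A^s)^0=\ker\alpha\prim$. The group $A^s$ has two components if
$\alpha^\vee$ is divisible by $2$, and it is connected otherwise. In the
first case $s$ is ambiguous in the terminology of \cite{Kn16}. By Lemmas
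\ref{lem:J0} and \ref{lem:residue}, $\cD(M)$ lies in one orbit of
$A(R')^s$, and this orbit has at most two elements. We define
\[
  \alpha_s:=\begin{cases}
    2\alpha\prim&\text{if $A^s$ is disconnected and $\cD(M)$ is the whole orbit,}\\
    \alpha\prim&\text{otherwise.}
  \end{cases}
\]
Then the stabilizer of $\cD(M)$ in $J$ is
\[
  \fL_\fp:=\{u\in A(R')^s\mid\alpha_s(\bar u)=1\}.
\]
The construction is $W$-equivariant. So $\Phi:=\{\pm\alpha_s\}$ is a root
system in $\Lambda$ with Weyl group $W$. We put
\[
  A^\Phi:=\{a\in A(\CC)\mid\alpha(a)=1\text{ for all }\alpha\in\Phi\}.
\]
By \eqref{eq:reflection}, this is a subgroup of $A^W$.

\section{Uniqueness of multiplicity free varieties}\label{sec:class}

\begin{definition}
  The \emph{datum} of an untwisted multiplicity free variety is
  $(L_0,\fa,W,\Phi,\Theta)$, where $\Theta$ is the family of the sets
  $\Theta_\fp$, each taken up to translation.
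\end{definition}

The datum is well defined up to conjugation by $G$. If $M$ is affine
then, by Lemma \ref{lem:two}, $\Theta$ amounts to a finite $W$-stable
set of hyperplanes in $\fa$, none of which is a wall, each labeled by a
non-zero normal vector $\pm\theta\in\Lambda^\vee$. Our main result is
the following.

\begin{theorem}\label{thm:main}
  Let $M$ and $M'$ be untwisted multiplicity free $G$-varieties with the
  same datum.
  \begin{enumerate}
  \item There is an equivariant birational map
    $\varphi:M\dashrightarrow M'$ which is an isomorphism in codimension
    one and commutes with the maps $\mu$ and $\psi$. It is unique up to
    the action of $A^\Phi$.
  \item We have $\varphi^*\omega'=\omega+\psi^*\beta$ for a closed
    regular $2$-form $\beta$ on $\fc$. If $M$ and $M'$ are graded then
    $\beta=0$.
  \item If $M$ and $M'$ are affine then $\varphi$ is an isomorphism.
  \end{enumerate}
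\end{theorem}

We use three properties of a hyperspherical variety $M$, for which see
\cite[\S3]{BZSV}. It is a graded affine Hamiltonian variety with
coisotropic general orbits. The ring $\CC[M]^G$ is finite over
$\CC[\fg]^G$, which rests on Losev's equidimensionality theorem
\cite{LoFib}. And $M$ is an equivariant vector bundle over its unique
closed $G\times\CC^*$-orbit $G/H$. So Theorems \ref{thm:untwisted} and
\ref{thm:main} give:

\begin{corollary}\label{cor:hyper}
  Let $M$ and $M'$ be hyperspherical $G$-varieties whose general moment
  values are semisimple and whose groups $H$ and $H'$ are connected.
  Then $M$ and $M'$ are isomorphic as Hamiltonian $G$-varieties if and
  only if their data are conjugate.
\end{corollary}

\begin{remarks}
  \emph{a)} The general moment value is semisimple for the cotangent
  bundle of any smooth affine variety \cite{Kn94}. More generally,
  suppose that it is not semisimple for some affine $M$. Then Losev's
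  structure theorem \cite{LoStr} provides a factor $Sp(2n)$ of $(L,L)$
  and a fixed point of it at which the tangent space is the sum of
  $\CC^{2n}$, $\fu\oplus\fu^*$ and a trivial module. The second Chern
  class of this module is odd. So our first condition holds for all
  varieties which are anomaly free in the sense of \cite{BZSV}. This
  remark is not used in the proofs.

  \emph{b)} The theorem applies to normal affine varieties with
  singularities, provided that their smooth loci are untwisted
  multiplicity free varieties. For \emph{a)} identifies the coordinate
  rings.

  \emph{c)} Without a grading, $\beta$ cannot be omitted. One can add any
  $\psi^*\beta$ to $\omega$ without changing the datum, whereas $A^\Phi$
  preserves both $\omega$ and $\psi$.
\end{remarks}

The rest of this section reduces Theorem \ref{thm:main} to a gluing
statement. For every prime divisor $\fp\subset\fa$ put
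\[
  \cT_\fp:=\{\tau\in\cT(K)\mid\tau\cD(M)=\cD(M')\}.
\]

\begin{lemma}\label{lem:torsor}
  The set $\cT_\fp$ is a torsor under $\fL_\fp$.
\end{lemma}

\begin{proof}
  It suffices to show that it is not empty. If $\fp$ is not a wall,
  choose $D$ and $D'$ which give the same set $\Theta_\fp$. Since $J$ is
  commutative, any $\tau$ with $\tau D=D'$ belongs to $\cT_\fp$. Such a
  $\tau$ exists by Proposition \ref{prop:local}.

  If $\fp$ is a wall, choose any $D$ and $D'$, and again $\tau$ with
  $\tau D=D'$. Then $\tau$ identifies the $A(R')^s$-orbits of $D$ and
  $D'$. Since the roots $\alpha_s$ of $M$ and $M'$ agree, either both
  $\cD(M)$ and $\cD(M')$ fill these orbits, or both consist of one
  element. So $\tau\in\cT_\fp$.
\end{proof}

The following proposition is proved in the next section.

\begin{proposition}\label{prop:glue}
  There is $\tau\in\cT(E)^W$ which lies in $\cT_\fp$ for all $\fp$.
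\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\varphi$ be the birational map defined by $\tau$. It is an
  isomorphism on the generic fibers of $\psi$ and $\psi'$. A prime
  divisor of $M$ which does not dominate $\fc$ lies over a divisor of
  $\fc$. Its valuation is therefore the restriction of an element of
  $\cD(M)$ for some $\fp$. The same holds for $M'$. So $\varphi$ induces
  a bijection between the prime divisors of $M$ and $M'$, and it is an
  isomorphism in codimension one.

  Two such maps differ by an element of $A(E)^W$ which lies in all
  groups $\fL_\fp$. Such an element has no zeros or poles on $\fa$, so it
  is constant, and then it lies in $A^\Phi$. Conversely, $A^\Phi$ is
  contained in all $\fL_\fp$. This proves \emph{a)}. Part \emph{c)}
  follows since $M$ and $M'$ are normal.

  The forms $\varphi^*\omega'$ and $\omega$ have the same moment map. So
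  their difference is invariant and is annihilated by the vector fields
  of $\fg$. Since the general fibers of $\psi$ are orbits, the difference
  equals $\psi^*\beta$ for a closed rational form $\beta$. This form has
  no poles, because $\psi$ is smooth at some point over the generic
  point of each divisor.

  Finally, let $M$ and $M'$ be graded. Then $\fa$ is a linear subspace,
  and $\psi$ is equivariant if $t\in\CC^*$ acts on $\fa$ by $t^2$. The map
  $t^{-1}\circ\varphi\circ t$ satisfies \emph{a)}, so it differs from
  $\varphi$ by an element of $A^\Phi$. This element preserves $\omega$ and
  $\psi$. Comparing the pull-backs of $\omega'$ gives
  $t^*\beta=t^2\beta$. But all weights of $\CC^*$ on the polynomial
  $2$-forms on $\fa$ are at least $4$. Hence $\beta=0$.
\end{proof}

\section{The cohomology computation}

Proposition \ref{prop:glue} says that a torsor under the sheaf with
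stalks $\fL_\fp$ is trivial. The proof rests on two facts: $\CC[\fa]$ is
factorial, and simple roots are linearly independent. The second fact
plays the same role in the case of finite root systems in \cite{Kn16}.

\begin{proof}[Proof of Proposition \ref{prop:glue}]
  For each $\fp$ choose $\tau_\fp\in\cT_\fp$. Any $\tau\in\cT(E)$ can be
  written as $u_\fp\tau_\fp$ with $u_\fp\in A(K')$. Put
  \[
    n_\fp(\tau):=\ord u_\fp\in\Lambda^\vee .
  \]
  This does not depend on the choices, since $\fL_\fp\subseteq A(R')$.
  Hence $n_{w\fp}(w\tau)=w\,n_\fp(\tau)$ for all $w\in W$. Moreover,
  $n_\fp(\tau)=0$ for almost all $\fp$, because $\tau$ is an isomorphism
  $\Sigma\to\Sigma'$ over a dense open subset of $\fa$.

  Let $y_\fp\in\CC[\fa]$ be an equation of $\fp$. After multiplying $\tau$
  by $\prod y_\fp^{-n_\fp(\tau)}$ we may assume that $n_\fp(\tau)=0$ for
  all $\fp$. This condition determines $\tau$ up to an element of
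  $A(\CC)$. Therefore
  \[
    w\tau=t_w\tau\qquad\text{with }t_w\in A(\CC)\text{ for all }w\in W.
  \]

  Let $s_1,\ldots,s_l$ be a set of simple reflections, with walls $\fp_i$
  and primitive roots $\alpha_i\prim$. Put $u_i=u_{\fp_i}\in A(R')$. Since
  $\tau_{\fp_i}$ is $s_i$-invariant, we have $t_{s_i}=s_i(u_i)/u_i$. We
  reduce this equation modulo $y$ and use \eqref{eq:reflection} to get
  \begin{equation}\label{eq:cocycle}
    t_{s_i}=\alpha_i^\vee(c_i)^{-1},\qquad\text{where }
    c_i:=\alpha_i\prim(\bar u_i).
  \end{equation}
  The left hand side is a $\CC$-point. So $c_i$ is algebraic over $\CC$,
  that is, $c_i\in\CC^*$.

  The characters $\alpha_i\prim$ are linearly independent. Hence there is
  $a\in A(\CC)$ with $\alpha_i\prim(a)=c_i$ for all $i$. Replacing $\tau$
  by $a^{-1}\tau$, we achieve $c_i=1$ for all $i$. By \eqref{eq:cocycle},
  $\tau$ is now $W$-invariant.

  It remains to check that $\tau\in\cT_\fp$. If $\fp$ is not a wall, this
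  is the condition $n_\fp(\tau)=0$. If $\fp=\fp_i$ then $u_i$ is
  $s_i$-invariant and $\alpha_i\prim(\bar u_i)=1$, so $u_i\in\fL_\fp$.
  Every other wall is conjugate to one of the $\fp_i$, and $\tau$ is
  $W$-invariant.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that neither $\Phi$ nor $\Theta$ can be
left out of the datum. The last two are applications of the theorem.

\medskip\noindent 1. \emph{The length of a root.}
Let $G=PGL(2)$, with maximal torus $T$ and root $\alpha$. Consider
$M=G\times S$, where $S$ is a Kostant slice, and $M'=T^*(G/T)$. For both
varieties we have $L_0=1$, $\fa=\Lie T$, $W=\ZZ/2$ and
$\Lambda=\ZZ\alpha$, and all sets $\Theta_\fp$ are points. The element
of order two of $A=T$ acts on $M'$ through $N_G(T)/T$. It does not act
regularly on $M$, since the centralizer of a regular nilpotent element
of $\fg$ is unipotent. By Theorem \ref{thm:main}\,\emph{a)} the root
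systems are $\Phi=\{\pm\alpha\}$ and $\Phi'=\{\pm2\alpha\}$.

\medskip\noindent 2. \emph{Hyperplanes.}
For $G=\CC^*$, the varieties $T^*\CC^*$ and $T^*\CC$ have the same $L_0$,
$\fa$, $W$ and $\Phi$. The first has trivial $\Theta$, and the second has
$\Theta_0=\{0,1\}$.

For a non-abelian example let $G=GL(n)\times GL(n+1)$ and
$M=T^*(G/H)$, where $H=GL(n)$ is embedded diagonally. Here $\fa$ is a
Cartan subalgebra, with coordinates $x_i$ and $y_j$, and $W$ is the Weyl
group of $G$. An element of $\fh^\perp$ is given by a matrix of size
$n+1$ with eigenvalues $y_j$ whose upper left corner has eigenvalues
$-x_i$. Suppose that the $x_i$ are distinct and that the corner is
diagonal. Then the entries $u_i$ and $v_i$ of the last column and row
satisfy
\[
  u_iv_i=\pm\frac{\prod_j(x_i+y_j)}{\prod_{l\ne i}(x_i-x_l)} .
\]
So $\Theta_\fp$ has two elements exactly for the hyperplanes
$x_i+y_j=0$. These are the hyperplanes of the weights of
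$T^*(\CC^n\otimes\CC^{n+1})$, which is the dual of $M$ in the sense of
\cite{BZSV}. One expects in general that the datum of $M$ can be read
off from its dual. We do not prove this.

\medskip\noindent 3. \emph{Changing the parabolic.}
Let $P=LU$ be a parabolic subgroup, let $\fz$ be the center of $\fl$,
and put $X_P=G/(L,L)U$. Then
\[
  T^*X_P=G\times^{(L,L)U}(\fz+\fu),
\]
and $\psi$ is the projection to $\fz$. It is smooth with irreducible
fibers. So $T^*X_P$ is graded and untwisted, with $L_0=(L,L)$,
$\fa=\fz$, $W=1$ and trivial $\Theta$. This datum does not involve $U$.

\begin{corollary}
  If the parabolic subgroups $P$ and $Q$ have a common Levi factor, then
  $T^*X_P$ and $T^*X_Q$ are isomorphic in codimension one as Hamiltonian
  $G$-varieties. In particular, $\CC[T^*X_P]\cong\CC[T^*X_Q]$ as Poisson
  algebras.
\end{corollary}

For Borel subgroups this is known. It is the source of the
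Gelfand--Graev action, see \cite{GK}.

\medskip\noindent 4. \emph{Anti-symplectic involutions.}
The last application is a geometric form of Gelfand's trick.

\begin{corollary}
  Let $M$ be graded, affine, multiplicity free and untwisted, and let
  $\vartheta$ be a Chevalley involution of $G$. Then $M$ has an
  involution $\iota$ with $\iota^*\omega=-\omega$ and
  $\iota(gm)=\vartheta(g)\iota(m)$ which preserves the general orbits.
\end{corollary}

\begin{proof}
  After conjugating $L$ we may assume that $\vartheta$ inverts a maximal
  torus of $L$. Let $M'$ be $M$ with the form $-\omega$ and with the
  action twisted by $\vartheta$. Its moment map is $-\vartheta\circ\mu$,
  which agrees with $\mu$ on $\Sigma$. So $M'$ has the same $\Sigma$,
  $L_0$, $\fa$, $W$ and $\psi$ as $M$, while the action of $A$ is
  inverted. Hence $\Phi$ is unchanged and $\Theta_\fp$ is replaced by
  $-\Theta_\fp$. By Lemma \ref{lem:two}, this is a translate of
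  $\Theta_\fp$.

  Thus Theorem \ref{thm:main} provides an isomorphism $\iota:M\to M'$
  which commutes with $\psi$ and the moment maps. It preserves each
  $A$-orbit in $\Sigma$ and satisfies $\iota(am)=a^{-1}\iota(m)$ there.
  Therefore $\iota^2$ is the identity on $\Sigma$. Being
  $G$-equivariant, it is the identity on $M$.
\end{proof}

\end{document}
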